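\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{\sc Theorem}
\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{propo}[theo]{\sc Proposition}
\newtheorem{corol}[theo]{\sc Corollary}
\newtheorem{lem}[theo]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{\sc Remark}
\theoremstyle{definition}
\newtheorem*{defi}{\sc Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\oo}{\mathfrak o}
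\newcommand{\pp}{\mathfrak p}
\newcommand{\OO}{\mathfrak O}
\newcommand{\PP}{\mathfrak P}
\newcommand{\cc}{\mathbf c}
\newcommand{\eabs}{e_{\mathrm{abs}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Zeta Functions of Norm-One Units]{Character Degrees of the Norm-One Units of Local Division Algebras of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Division algebras, representation growth, representation zeta function, local Langlands correspondence, wild ramification}

\begin{document}

\begin{abstract}
Let $D$ be a central division algebra of degree $n$ over a non-archimedean local field of any characteristic and of residual characteristic $p$. We compute the representation zeta function of $\SL_1(D)$ whenever $p^2\nmid n$. This covers all tame degrees and all squarefree degrees, and $p=2$ is allowed. For arbitrary $n$ we determine the character degrees and their multiplicities up to bounded factors. We deduce that, for every $D$, the number of irreducible characters of degree at most $M$ has order $M^{2/n}$, and that the zeta function is determined by $n$ and the residue field if and only if $p\nmid n$.
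\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $K$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p$, and let $D$ be a central division algebra of degree $n\ge2$ over $K$. The kernel $\SL_1(D)$ of the reduced norm $\Nrd\colon D^\times\to K^\times$ is a profinite group. In this paper we count its continuous complex irreducible characters by degree. The count is recorded by the representation zeta function
\[
\zeta_{\SL_1(D)}(s)=\sum_{\varphi\in\Irr(\SL_1(D))}\varphi(1)^{-s}.
\]

When $K$ has characteristic $0$, a theorem of Jaikin-Zapirain \cite{Jaikin} shows, for odd $p$, that this series is a finite sum of terms $c^{-s}f(p^{-s})$, with $c$ a positive integer and $f$ a rational function. We call such a series \emph{virtually rational}. Larsen and Lubotzky proved that the abscissa of convergence is $2/n$ in characteristic $0$, and also for quaternion algebras in odd characteristic \cite[Theorems~7.1 and~7.3]{LL}. Their argument for general $n$ uses the orbit method, which is not available in positive characteristic.

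An explicit formula for quaternion algebras over $p$-adic fields, $p$ odd, was found by Avni, Klopsch, Onn and Voll \cite{AKOV}. Shechter \cite{Shechter} computed the zeta function when $n$ is prime and $p\nmid 2n$, in any characteristic, and found that it depends only on $n$ and $q$. He raised the cases of composite degree and of $p=2$ as further problems. We know of no formula beyond his. For $n=2$ and any $p$, the irreducible representations have been classified by Henniart and Vign\'eras \cite{HV}.

Much more is known about $D^\times$. Its character degrees were computed in the tame case by Corwin, Moy and Sally \cite{CMS}. Zink \cite{Zink} parametrized its dual in general, using the polynomial sequences of Koch \cite{Koch}, and Silberger and Zink \cite{SZ} gave a general degree formula. To pass to $\SL_1(D)$ one must also know how often a representation is isomorphic to its twist by a character. When $p\mid n$ this depends on the arithmetic of $K$.

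\subsection{Statement of Main Results}

The formulas are sums over the following data.

\begin{defi}
Let $k\ge0$, let $r_1>\dots>r_k>0$ be rational numbers and let $f_1\mid\dots\mid f_k$ be positive integers. Let $e_i$ be the least common denominator of $r_1,\dots,r_i$, and put $e_0=f_0=1$, $r_{k+1}=0$ and $n_i=e_if_i$. We call $\cc=(r_i,f_i)_{1\le i\le k}$ a \emph{chain} if $n_0<n_1<\dots<n_k$. It is \emph{reduced} if $r_i-r_{i+1}\le1$ for $1\le i\le k$. We write $e(\cc)=e_k$, and $\mathcal C_n$ for the set of chains with $n_k\mid n$.
\end{defi}

Only finitely many chains in $\mathcal C_n$ are reduced. For $f\mid f'$ let
$\nu(f,f')=\sum_{f\mid j\mid f'}\mu(f'/j)(q^j-1)$, where $\mu$ is the M\"obius function. Put
\begin{align*}
m(\cc)&=q^{-\lfloor r_1\rfloor}\prod_{i=1}^k\nu(f_{i-1},f_i)\,q^{f_i(e_ir_i-\lfloor e_ir_{i+1}\rfloor-1)},\\
\varsigma(\cc)&=\sum_{i=1}^k(r_i-r_{i+1})\Big(1-\frac1{n_i}\Big).
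\end{align*}
For $\cc\in\mathcal C_n$, with $e=e(\cc)$ and $\iota=\gcd(e,q-1)$, define
\begin{equation}\label{eq:ad}
a(\cc)=\iota^2\,\frac{q^{n/e}-1}{q-1}\,m(\cc),\qquad
d(\cc)=\frac{q^n-1}{\iota\,(q^{n/e}-1)}\,q^{\frac12\left(n^2\varsigma(\cc)-n+\frac ne\right)} .
\end{equation}

\begin{mainthm}\label{thm:tame}
If $p\nmid n$, then $\zeta_{\SL_1(D)}(s)$ is equal to the finite sum
\[
Z_{n,q}(s):=\sum_{\substack{\cc\in\mathcal C_n\\ \cc\ \mathrm{reduced}}}
a(\cc)\,d(\cc)^{-s}\prod_{i=1}^k\Big(1-q^{(n_i-1)\left(1-\frac{n^2s}{2n_i}\right)}\Big)^{-1}.
\]
\end{mainthm}

If $n=\ell$ is prime, each non-empty chain in $\mathcal C_n$ has $k=1$ and $r_1=j/\ell$. The numbers \eqref{eq:ad} are then the numbers $a^\ell_j(q)$ and $d^\ell_j(q)$ of \cite{Shechter}.

When $p\mid n$ a correction is needed. Let $\pp$ be the maximal ideal of the ring of integers of $K$, and let $\eabs$ be the valuation of $p$ in $K$, with $\eabs=\infty$ in characteristic $p$. For an integer $t\ge0$ let $v_t$ be the number of characters of $(1+\pp)/(1+\pp^{t+1})$ of order dividing $p$. Then $v_0=1$ and, by \cite[Chapter~I, \S5]{FV},
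\[
\frac{v_t}{v_{t-1}}=\begin{cases}
q&\text{if $p\nmid t$ and $t<p\eabs/(p-1)$},\\
p&\text{if $t=p\eabs/(p-1)$ and $K$ contains a primitive $p$-th root of $1$},\\
1&\text{otherwise.}
\end{cases}
\]
For integers $1\le t<t'$ put
\[
b_t=\frac{v_t-v_{t-1}}{p-1},\qquad b_{t,t'}=\frac{b_tb_{t'}}p,\qquad
b_{t,t}=\frac{(v_t-v_{t-1})(v_t-pv_{t-1})}{(p^2-1)(p^2-p)}.
\]
Let $\cc$ be a chain such that $p$ divides $e(\cc)$ exactly once. Let $h$ be the first index with $p\mid e_h$, and put $w=r_h$. Write $\Zp$ for the ring of rational numbers with denominator prime to $p$, and set
\begin{align*}
S_t&=\{r\in(w-t,w): w-r\notin\Zp\},\\
S_{t,t'}&=\{r\in(w-t',w-t):w-r\notin\Zp\}\cup\{r\in(w-t,w):w-t-r\notin p\Zp\}.
\end{align*}
For $S\subseteq(0,w)$ put $\Pi(S)=0$ if $S$ contains one of the $r_i$, and otherwise
\[
\Pi(S)=\prod_{i=h}^k q^{-f_i\,\#\{r\in S\cap(r_{i+1},r_i)\,:\ e_ir\in\Z\}} .
\]
Finally, define
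\begin{equation}\label{eq:kappa}
\kappa(\cc)=\sum_{1\le t<w}b_t\,\Pi(S_t)-\frac{p(p-1)}{q^{f_h}-1}
\sum_{\substack{1\le t\le t'\\ t'+t/p=w}}b_{t,t'}\,\Pi(S_{t,t'}),
\end{equation}
where the second term is to be omitted if $f_h\ne f_{h-1}$.

\begin{mainthm}\label{thm:wild}
If $p\mid n$ and $p^2\nmid n$, then
\[
\zeta_{\SL_1(D)}(s)=Z_{n,q}(s)+(p^{2+s}-1)\sum_{\cc\in\mathcal C_n,\ p\mid e(\cc)}\kappa(\cc)\,a(\cc)\,d(\cc)^{-s}.
\]
This function is virtually rational, in characteristic $p$ as well as in characteristic $0$.
\end{mainthm}

In prime degree most of \eqref{eq:kappa} cancels.

\begin{corol}\label{cor:prime}
If $n=p$, then
\[
\zeta_{\SL_1(D)}(s)=Z_{p,q}(s)+(p^{2+s}-1)(q-1)\Big(\frac{q^p-1}{q-1}\Big)^{-s}
\sum_{j\ge1,\ p\nmid j}\kappa_j\,q^{j-\lceil j/p\rceil-\frac{(p-1)(j-1)}2s},
\]
where $\kappa_j=\sum_{1\le t\le j/(p+1)}b_t\,q^{-(p-1)t}$, except that a term with $t=j/(p+1)$ is multiplied by $\frac{pq-1}{(p+1)(q-1)}$. In particular, let $n=p=2$, $x=q^{1-s}$ and $y=q^{2-3s}$, and read $y^\infty$ as $0$. Then
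\begin{gather*}
\zeta_{\SL_1(D)}(s)=\frac{(q+1)(1-q^{-s})+(q-1)(q+1)^{-s}\big(1+(2^{2+s}-1)\,\mathcal E\big)}{1-x},\\
\mathcal E=y^{\eabs}+\frac{x\,(2q-1+(q-2)x)}{3q}\cdot\frac{1-y^{\eabs}}{1-y}.
\end{gather*}
\end{corol}

Thus in characteristic $2$ the quaternion zeta function has a pole at $s=2/3$, which is absent in characteristic $0$. The remaining results hold with no restriction on $n$.

\begin{mainthm}\label{thm:degrees}
For every $D$ there is a partition of $\Irr(\SL_1(D))$ into finite sets $\Irr^{\cc}$, indexed by $\cc\in\mathcal C_n$, with the following properties.
\begin{enumerate}
\item For $\varphi\in\Irr^{\cc}$, the ratio $\lambda(\varphi)=d(\cc)/\varphi(1)$ is a power of $p$ dividing $e(\cc)$.
\item $\sum_{\varphi\in\Irr^{\cc}}\lambda(\varphi)^{-2}=a(\cc)$.
\end{enumerate}
In particular, if $p\nmid e(\cc)$, then $\Irr^{\cc}$ consists of $a(\cc)$ characters of degree $d(\cc)$.
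\end{mainthm}

\begin{mainthm}\label{thm:growth}
There are constants $C_1,C_2>0$, depending only on $n$ and $q$, such that for all $M\ge1$ the number of irreducible characters of $\SL_1(D)$ of degree at most $M$ lies between $C_1M^{2/n}$ and $C_2M^{2/n}$. Hence the abscissa of convergence of $\zeta_{\SL_1(D)}$ is $2/n$ over every non-archimedean local field.
\end{mainthm}

The last theorem shows that the hypothesis of Theorem~\ref{thm:tame} is sharp.

\begin{mainthm}\label{thm:sharp}
Suppose that $p\mid n$. Let $K_0$ be obtained from the unramified extension of $\Q_p$ with residue field $\F_q$ by adjoining the $p$-th roots of unity, and let $K_1$ be the field of Laurent series over $\F_q$. If $D_i$ is a central division algebra of degree $n$ over $K_i$, then $\zeta_{\SL_1(D_0)}\ne\zeta_{\SL_1(D_1)}$.
\end{mainthm}

\subsection{Methods and Organization}

\subsubsection{Counting on a Tree}
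Unlike \cite{Shechter}, we do not construct the characters. The local Langlands correspondence turns the problem into one about the irreducible representations of the wild inertia group of $K$. By work of Heiermann \cite{Heiermann} and of Bushnell and Henniart \cite{BH}, these form an ultrametric space, whose balls form a tree. Ramification theory bounds the branching of the tree from above, and a count going back to Koch shows that the bound is attained everywhere. A chain records the radii at which the invariants of a ball change. The resulting enumeration is a numerical counterpart of the Koch--Zink parametrization, and we do not regard it as new. We prove it in a form that keeps track of the Galois action and of twisting.

\subsubsection{Self-Twists}
The restriction of a representation of $D^\times$ to $\SL_1(D)$ is governed by its group of self-twists. Unramified and tame self-twists are easily accounted for, and the wild ones produce the factor $\lambda$ in Theorem~\ref{thm:degrees}. The main new step is to describe the subtree of $p$-dimensional representations fixed by a given group of wild characters. We show that it cannot branch at radii in $S_t$ or $S_{t,t'}$, and then, by another count, that it branches fully at all other radii below $w$.

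\subsubsection{Further Research}
We do not obtain the full zeta function when $p^2\mid n$, nor its virtual rationality in characteristic $p$ for such $n$. What is missing is precisely the distribution of $\lambda$ on the sets $\Irr^{\cc}$ with $p^2\mid e(\cc)$. The contribution of all other chains is determined below for every $n$.

\subsubsection{Organization}
Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:tree} counts representations of wild inertia, and Section~\ref{sec:restriction} deduces Theorem~\ref{thm:degrees}. Wild self-twists are counted in Section~\ref{sec:wild}. The other main results are proved in Section~\ref{sec:zeta}.

\subsection{Notation}
We put $G=\SL_1(D)$, and write $\oo\supset\pp$ and $\OO\supset\PP$ for the rings of integers of $K$ and $D$ and their maximal ideals. Representations are smooth and complex, and are taken up to isomorphism. The twist of $\sigma$ by a linear character $\chi$ is $\sigma\chi$, and its contragredient is $\check\sigma$.

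All extensions of $K$ are finite and lie in a fixed separable closure. We write $W\supset I\supset P$ for the Weil, inertia and wild inertia groups of $K$, and $W^c$ for the closure of the commutator subgroup of $W$. Characters of $K^\times$ are viewed as characters of $W$ by class field theory. Thus $I/W^c=\oo^\times$, and the characters of $1+\pp$ are $W$-fixed characters of $P$. For $x>0$, $P^x$ is the ramification group in the upper numbering, and $P^{x+}$ is the closure of $\bigcup_{z>x}P^z$.

The letter $F$ denotes a tamely ramified extension of $K$, with ramification index $e_F$, residue degree $f_F$ and residue cardinality $q_F=q^{f_F}$. Its Weil and inertia groups are $W_F$ and $I_F$, and its wild inertia group is $P$. The letter $N$ denotes a power of $p$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Restriction and Twisting}\label{sub:clifford}
Let $(\Gamma,H)$ be one of the pairs $(D^\times,G)$, $(W,W^c)$ and $(I,W^c)$. We use the following standard facts of Clifford theory (cf.\ \cite[Chapter~2]{HS}). Each irreducible representation of $H$ occurs in the restriction of some $\pi\in\Irr(\Gamma)$, which is unique up to twisting by characters of $\Gamma/H$. The characters $\chi$ of $\Gamma/H$ with $\pi\chi\cong\pi$ form a finite group $X(\pi)$. Isomorphisms $\pi\to\pi\chi$, one for each $\chi\in X(\pi)$, form a basis of $\End_H(\pi)$. Their commutators are scalars, and define an alternating pairing on $X(\pi)$. If $X^0$ is its radical, then $\pi|_H$ has $|X^0|$ distinct constituents, all of the same dimension, and its length $\ell(\pi)$ satisfies
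\begin{equation}\label{eq:length}
\ell(\pi)^2=|X(\pi)|\cdot|X^0|.
\end{equation}
For $\sigma\in\Irr(W)$ let $u(\sigma)$ be the number of unramified characters in $X(\sigma)$. It equals the length of $\sigma|_I$, which is multiplicity free. The same holds for restriction from $D^\times$ to $\OO^\times$.

The dimension of any $\alpha\in\Irr(P)$ is a power of $p$, and its stabilizer in $W$ is the Weil group of a tame extension. If $W_F$ fixes $\alpha$, then $\alpha$ extends to $W_F$. Indeed, it has a unique extension to $I_F$ whose determinant has $p$-power order \cite[Corollary~8.16]{Isaacs}. This extension is $W_F$-fixed, and $W_F/I_F$ is cyclic.

\subsection{Conductors of Pairs}
For non-zero finite-dimensional representations $\alpha,\beta$ of $P$ put
\[
\sw(\alpha)=\int_0^\infty\operatorname{codim}\alpha^{P^x}\,dx,\qquad
\gen{\alpha,\beta}=\frac{\sw(\check\alpha\otimes\beta)}{\dim\alpha\,\dim\beta}.
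\]
We apply this notation to representations of $W_F$ by restriction. For a semisimple representation $\sigma$ of $W_F$, the number $e_F\,\sw(\sigma)$ is its Swan conductor over $F$, and is an integer. If $\alpha$ is irreducible, $\gen{\alpha,1}$ is its \emph{slope}, the infimum of the $x>0$ such that $\alpha$ is trivial on $P^x$.

We need the conductor formula of Bushnell, Henniart and Kutzko \cite{BHK} in the following form.

\begin{theo}\label{theo:conductor}
Let $\sigma\in\Irr(W_F)$. For $y\ge\gen{\sigma,\sigma}$ let $g_\sigma(y)$ be the least dimension of a $\tau\in\Irr(W_F)$ with $\gen{\sigma,\tau}\le y$. Then
\[
\int_{\gen{\sigma,\sigma}}^\infty\big(g_\sigma(y)-1\big)\,dy=\gen{\sigma,\sigma}.
\]
\end{theo}

We explain how to read this off from \cite{BH}. After rescaling $y$ we may take $F=K$. Let $\Theta$ and $\Theta_\tau$ be the endo-classes attached to $\sigma$ and $\tau$. By \cite[Proposition~B]{BH}, $\gen{\sigma,\tau}=\Phi_\Theta(x)$, where $x$ is the distance from $\Theta$ to $\Theta_\tau$. The function $\Phi_\Theta$ of \cite[(4.4.1)]{BH} is continuous and piecewise linear, and $\Phi_\Theta(x)=x$ for large $x$. Off a finite set its derivative is $1/\delta(x)$, where $\delta(x)$ is the degree of the truncation of $\Theta$ at $x$. This is the degree $[K[\gamma]:K]$ of a simple stratum defining the truncation. It divides the degree of every endo-class with the same truncation, and is the degree of one of them. An endo-class of degree $\delta$ is attached to a representation of dimension $\delta$, and only to representations of dimension divisible by $\delta$. Hence $g_\sigma(\Phi_\Theta(x))\,\Phi'_\Theta(x)=1$ for almost all $x$, and integration gives the stated identity.

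\subsection{The Langlands Correspondence for $D^\times$}

\begin{theo}\label{theo:llc}
There is a bijection $\sigma\mapsto\pi_\sigma$ from the irreducible representations of $W$ of dimension dividing $n$ onto $\Irr(D^\times)$ with the following properties.
\begin{enumerate}
\item $\pi_{\sigma\chi}=\pi_\sigma\otimes(\chi\circ\Nrd)$ for every character $\chi$ of $K^\times$.
\item For an integer $j\ge0$, $\pi_\sigma$ is trivial on $1+\PP^{j+1}$ if and only if $\sigma$ has slope at most $j/n$.
\item With $e=\dim\sigma/u(\sigma)$,
\[
\dim\pi_\sigma=u(\sigma)\,\frac{q^n-1}{q^{n/e}-1}\,q^{\frac12\left(n^2\gen{\sigma,\sigma}-n+\frac ne\right)} .
\]
\item The length of $\pi_\sigma|_G$ equals the length $\ell(\sigma)$ of $\sigma|_{W^c}$.
\end{enumerate}
\end{theo}

The bijection is the composite of the local Langlands and Jacquet--Langlands correspondences. The parameter of $\pi_\sigma$ is the tensor product of $\sigma$ with the irreducible representation of $\SL_2(\C)$ of dimension $l=n/\dim\sigma$. For (1) and (2), in all characteristics, see \cite[\S2]{ABPSdepth}.

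Assertion (3) is the degree formula of \cite{SZ}; see also \cite[\S6]{AP}. In the form given in \cite[\S3]{HII}, it says that $\dim\pi_\sigma$ is proportional to the absolute value of the adjoint $\gamma$-factor at $0$. The adjoint representation has conductor $n^2\gen{\sigma,\sigma}+n^2-n/e$ and $L$-function $(1-q^{-s})\prod_{i=0}^{l-1}(1-q^{-u(\sigma)(s+i)})^{-1}$. Dividing by the value for $\sigma=1$ gives (3). The formula passes from characteristic $0$ to characteristic $p$ by compatibility with close fields \cite[Theorem~1.3]{ABPS}.

Assertion (4) is due to Hiraga and Saito \cite[Lemma~12.5]{HS} in characteristic $0$, and to Aubert, Baum, Plymen and Solleveld \cite[\S3]{ABPS} in general. The centralizer of the projective parameter in $\SL_n(\C)$ is a central extension of $X(\sigma)$ by the group of $n$-th roots of unity. They identify $\End_G(\pi_\sigma)$ with the summand of its group algebra cut out by a character of these roots of unity, and the character is faithful because $D$ is a division algebra. So the pairings on $X(\pi_\sigma)$ and $X(\sigma)$ have the same radical, and \eqref{eq:length} applies.

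\section{Representations of the Wild Inertia Group}\label{sec:tree}

We first state the three results of this section. The metric in the first one is that of \cite{BH}, adapted to $\Irr(P)$.

\begin{propo}\label{prop:metric}
There is an ultrametric $\A$ on $\Irr(P)$, invariant under $W$ and under twisting by linear characters of $P$, with the following properties. Let $N_\alpha(r)$ be the least dimension occurring in the closed ball of radius $r\ge0$ about $\alpha$.
\begin{enumerate}
\item If $r=\A(\alpha,\beta)$, then $\gen{\alpha,\beta}=r+\int_r^\infty\big(1-N_\alpha(z)^{-1}\big)\,dz$. In particular, $\A(1,\beta)$ is the slope of $\beta$.
\item The function $N_\alpha$ is right-continuous. If $W_F$ fixes $\alpha$, then the closed ball of radius $r$ about $\alpha$ contains a $W_F$-fixed element of dimension $N_\alpha(r)$.
\end{enumerate}
\end{propo}

A closed ball of radius $r>0$ is a disjoint union of open balls of radius $r$, which we call its \emph{branches}. Let $T(F,N)$ be the set of $W_F$-fixed elements of $\Irr(P)$ of dimension at most $N$.

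\begin{propo}\label{prop:regular}
All distances between elements of $T(F,N)$ lie in $\frac1{e_FN}\Z$. A closed ball of positive radius $r\in\frac1{e_FN}\Z$ that meets $T(F,N)$ has exactly $q_F$ branches stable under $W_F$, and each of them meets $T(F,N)$.
\end{propo}

For an open or closed ball $B$, let $N_B$ be the least dimension of an element of $B$, and let $F_B$ be the tame extension whose Weil group is the stabilizer of $B$. The \emph{type} of $B$ is the pair $(e_{F_B}N_B,\,f_{F_B})$.

\begin{propo}\label{prop:count}
For each $\alpha\in\Irr(P)$ there is a unique chain, called the chain of $\alpha$, such that the closed ball of radius $r$ about $\alpha$ has type $(e_i,f_i)$ for $r_{i+1}\le r<r_i$. Here $0\le i\le k$ and $r_0=\infty$.

Let $\cc$ be a chain, let $R\ge r_1$ be an integer, and let $\Omega(\cc,R)$ be the set of $\alpha$ with chain $\cc$ and slope at most $R$. Then $|\Omega(\cc,R)|=e'q^Rm(\cc)$, where $e'$ is the prime-to-$p$ part of $e(\cc)$.
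\end{propo}

\subsection{The Metric}

\begin{proof}[Proof of Proposition~\ref{prop:metric}]
Following \cite{Heiermann} and \cite[\S\S2--3]{BH}, put
\begin{gather*}
\Delta(\alpha,\beta)=\inf\{x>0:\Hom_{P^x}(\alpha,\beta)\neq0\},\\
\Sigma_\alpha(x)=x+\int_x^\infty\Big(1-\frac{\dim\End_{P^z}(\alpha)}{(\dim\alpha)^2}\Big)dz.
\end{gather*}
By Clifford's theorem, the characters of $\alpha$ and $\beta$ are proportional on $P^z$ for $z>\Delta(\alpha,\beta)$. Hence $\Delta$ is an ultrametric and $\gen{\alpha,\beta}=\Sigma_\alpha(\Delta(\alpha,\beta))$. The function $\Sigma_\alpha$ is continuous and strictly increasing, and it agrees with $\Sigma_\beta$ on $[\Delta(\alpha,\beta),\infty)$.

For $y\ge\gen{\alpha,\alpha}$ let $g_\alpha(y)$ be the least dimension of a $\beta\in\Irr(P)$ with $\gen{\alpha,\beta}\le y$. Suppose that $W_F$ fixes $\alpha$, and let $\sigma$ extend $\alpha$ to $W_F$. We claim that $g_\alpha=g_\sigma$. If $\tau\in\Irr(W_F)$ lies above $\beta$, then $\gen{\sigma,\tau}=\gen{\alpha,\beta}$. So for a tame extension $F'/F$ and $\sigma'=\sigma|_{W_{F'}}$ we have $g_\sigma\ge g_{\sigma'}\ge g_\alpha$. The first two functions are right-continuous, since Swan conductors are integers. By Theorem~\ref{theo:conductor} their difference has integral zero, so they are equal. For any given $y$ we have $g_{\sigma'}(y)=g_\alpha(y)$ once $F'$ is large enough. This proves the claim.

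Theorem~\ref{theo:conductor} now gives
\[
\Psi_\alpha(x):=\int_{\Sigma_\alpha(0)}^{\Sigma_\alpha(x)}g_\alpha(y)\,dy
=\Sigma_\alpha(x)-\int_{\Sigma_\alpha(x)}^\infty\big(g_\alpha(y)-1\big)\,dy .
\]
By the first expression, $\Psi_\alpha$ is an increasing homeomorphism of $[0,\infty)$. By the second, $\Psi_\alpha=\Psi_\beta$ on $[\Delta(\alpha,\beta),\infty)$. Therefore $\A(\alpha,\beta):=\Psi_\alpha(\Delta(\alpha,\beta))$ is an ultrametric, and it has the required invariance. If $r=\Psi_\alpha(x)$ and $y=\Sigma_\alpha(x)$, then $N_\alpha(r)=g_\alpha(y)$ and $dr=N_\alpha(r)\,dy$, and $r=y$ for large $x$. This gives (1). Assertion (2) follows from $g_\alpha=g_\sigma$, since a representation $\tau$ attaining $g_\sigma(y)$ must then be irreducible on $P$.
\end{proof}

\subsection{Branching}

\begin{lem}\label{lem:integral}
If $\alpha,\beta\in T(F,N)$, then $e_FN\,\A(\alpha,\beta)\in\Z$.
\end{lem}

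\begin{proof}
We first prove the following claim by induction on $\dim\gamma$: if $\alpha$ and $\gamma$ are $W_F$-fixed, $r=\A(\alpha,\gamma)$ and $\dim\gamma=N_\gamma(r)$, then $e_Fr\dim\alpha\in\Z$.

Let $z_1>\dots>z_l$ be the discontinuities of $N_\gamma$ that exceed $r$. Put $N_0=1$ and let $N_i$ be the value just below $z_i$, so that $N_l=\dim\gamma\le\dim\alpha$. By Proposition~\ref{prop:metric}(2) there is a $W_F$-fixed $\gamma_i$ of dimension $N_{i-1}$ with $\A(\gamma,\gamma_i)=z_i$. The inductive hypothesis for the pair $(\gamma,\gamma_i)$ gives $e_Fz_i\dim\gamma\in\Z$. By Proposition~\ref{prop:metric}(1),
\[
e_F\,\sw(\check\alpha\otimes\gamma)=e_Fr\dim\alpha+\sum_{i=1}^l e_Fz_i\dim\gamma\,\Big(\frac{\dim\alpha}{N_{i-1}}-\frac{\dim\alpha}{N_i}\Big).
\]
The left side and all terms of the sum are integers, and the claim follows.

Now let $r=\A(\alpha,\beta)$, and choose a $W_F$-fixed $\gamma$ of least dimension in the closed ball of radius $r$ about $\alpha$. One of $\alpha,\beta$ is at distance exactly $r$ from $\gamma$, and the claim applies to it.
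\end{proof}

\begin{lem}\label{lem:bound}
A closed ball $B$ of radius $r>0$ has at most $q_F$ branches stable under $W_F$.
\end{lem}

\begin{proof}
Write $r=\Psi_\alpha(x)$ with $\alpha\in B$. Any two elements of $B$ have a common constituent on $P^{x+}$. They lie in the same branch if and only if they have a common constituent on $P^x$.

Take representatives of finitely many $W_F$-stable branches. Choose a Galois extension $L/K$, with group $\Gamma$, such that they factor through the image of $P$ in $\Gamma$. They give distinct $W_F$-stable $P$-orbits in $\Irr(\Gamma^x)$, all lying above one $P$-orbit in $\Irr(\Gamma^{x+})$. The group $A=\Gamma^x/\Gamma^{x+}$ embeds $\Gamma$-equivariantly in $\pp_L^i/\pp_L^{i+1}$ for some $i\ge1$ \cite[Chapter~IV, \S2]{Serre}. So $A$ is abelian and $P$ acts trivially on it. Its dual therefore acts transitively, by twisting, on the set of $P$-orbits in $\Irr(\Gamma^x)$ above the given orbit. Taking a stable orbit as base point, we identify this set $W_F$-equivariantly with the dual of a $W_F$-stable subgroup $A'\subseteq A$.

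A Frobenius element of $W_F$ has equally many fixed points on $A'$ and on its dual. It acts on the line $\pp_L^i/\pp_L^{i+1}$ by a map of the form $z\mapsto cz^{q_F}$, which has at most $q_F$ fixed points.
\end{proof}

The next count is essentially due to Koch \cite{Koch}; compare \cite{BHcount}.

\begin{lem}\label{lem:koch}
For an integer $j\ge0$, exactly $q_F^{\,j}$ elements of $T(F,N)$ have slope at most $j/(e_FN)$.
\end{lem}

\begin{proof}
We may assume that $F=K$. Apply Theorem~\ref{theo:llc} to a division algebra $D$ of degree $N$ (for $N=1$, use class field theory). An irreducible $\sigma$ of dimension dividing $N$ has $u(\sigma)=1$ if and only if it is irreducible on $I$. This is equivalent to irreducibility on $P$, because $I/P$ has order prime to $p$. Each element of $T(K,N)$ has $q-1$ extensions to $W$ up to unramified twists. By Theorem~\ref{theo:llc}(1) and (2), $q-1$ times the required number is therefore the number of $D^\times$-invariant irreducible characters of $H=\OO^\times/(1+\PP^{j+1})$.

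By Brauer's permutation lemma, the latter is the number of orbits of $H$, acting by conjugation, on the coset of $H$ in $D^\times/(1+\PP^{j+1})$ formed by the uniformizers. A uniformizer $\varpi$ acts on $\OO/\PP$ as a generator of the Galois group over $\F_q$. So it has $q-1$ fixed points on $\OO^\times/(1+\PP)$ and $q$ fixed points on each $(1+\PP^i)/(1+\PP^{i+1})$. Its centralizer in $H$ thus has order at most $(q-1)q^j$, and the units of $K(\varpi)$ show that equality holds. As the coset has $|H|$ elements, there are $(q-1)q^j$ orbits.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
The first assertion is Lemma~\ref{lem:integral}. It implies that an element of $T(F,N)$ of slope at most $j/(e_FN)$ is determined by successive choices of $W_F$-stable branches at the radii $i/(e_FN)$, for $i=j,j-1,\dots,1$. By Lemma~\ref{lem:bound} there are at most $q_F$ options at each step. By Lemma~\ref{lem:koch} there must be exactly $q_F$, and each must lead to an element of $T(F,N)$. Since $j$ is arbitrary, this covers every ball in the statement.
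\end{proof}

\subsection{Types and Chains}

\begin{lem}\label{lem:descent}
A ball $B$ meets $T(F,N)$ if and only if $F_B\subseteq F$ and $N_B\le N$.
\end{lem}

\begin{proof}
The conditions are clearly necessary. If they hold, then $B$ meets $T(F',N)$ for some tame Galois extension $F'/F$. By Proposition~\ref{prop:regular}, any non-empty set of the form $B\cap T(F'',N)$ has $p$-power cardinality. So a group of prime order different from $p$ acting on it has a fixed point. Descending through cyclic totally ramified steps of prime degree, we may assume that $F'/F$ is unramified.

Let $\gamma\in B\cap T(F',N)$. Its distances to the elements of $T(F,N)$ lie in $\frac1{e_FN}\Z$, so there is a nearest $\alpha\in T(F,N)$, at distance $r$, say. If $\alpha\notin B$, then the open ball of radius $r$ about $\gamma$ contains $B$, and so is $W_F$-stable. It is a branch of the closed ball of radius $r$ about $\alpha$. By Proposition~\ref{prop:regular} it meets $T(F,N)$, contrary to the choice of $\alpha$.
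\end{proof}

\begin{lem}\label{lem:types}
Let $B$ be a closed ball of radius $r>0$ and type $(e,f)$. Then $B$ has a branch $C_0$ of type $(e,f)$, which is the only branch if $r$ is irrational. If $r$ is rational, let $\tilde e$ be the least common multiple of $e$ and the denominator of $r$, and let $g$ be the prime-to-$p$ part of $\tilde e/e$. Then each branch other than $C_0$ has type $(\tilde e,\tilde f)$ with $f\mid\tilde f$, and there are $g\,\nu(f,\tilde f)$ such branches for each $\tilde f$.
\end{lem}

\begin{proof}
Every branch $C$ has $F_C\supseteq F_B$ and $N_C\ge N_B$. For $F\supseteq F_B$ and $N\ge N_B$, Proposition~\ref{prop:regular} and Lemma~\ref{lem:descent} give
\begin{equation}\label{eq:branches}
\#\{C: F_C\subseteq F,\ N_C\le N\}=\begin{cases}q_F&\text{if }e_FNr\in\Z,\\1&\text{otherwise.}\end{cases}
\end{equation}
The pair $(F_B,N_B)$ provides $C_0$. If $C\ne C_0$, then \eqref{eq:branches} for $(F_C,N_C)$ shows that $r$ is rational and that $\tilde e\mid e_{F_C}N_C$. Let $N$ be the $p$-part of $\tilde e$. There is a field $F$ between $F_B$ and $F_C$ with $q_F=q_{F_C}$ and $e_FN=\tilde e$. The counts \eqref{eq:branches} for $(F,N)$ and $(F_C,N_C)$ agree, so $C$ is counted by the former. Hence $F_C=F$ and $N_C=N$, and the type of $C$ is as stated.

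Fix a multiple $\tilde f$ of $f$, and let $F_1/F_B$ be unramified of degree $\tilde f/f$. The field $F_1$ has exactly $g$ totally ramified extensions of degree $g$. If $C\ne C_0$ and $f_{F_C}\mid\tilde f$, then exactly one of them contains $F_C$, namely $F_CF_1$. By \eqref{eq:branches} there are $g(q^{\tilde f}-1)$ such branches. M\"obius inversion completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
The $W$-orbit of $\alpha$ is finite. Together with Proposition~\ref{prop:metric}(2), this shows that the type of the closed ball of radius $r$ about $\alpha$ is a right-continuous step function of $r$, equal to $(1,1)$ for large $r$. Its left limit at $r$ is the type of the open ball. By Lemma~\ref{lem:types} its jumps form a chain.

Let $N$ be the $p$-part of $e(\cc)$, and let $F$ contain all tame extensions of degree at most $n_k$. Then $\Omega(\cc,R)\subseteq T(F,N)$, and every ball of type $(e_i,f_i)$ meets $T(F,N)$. By Lemma~\ref{lem:types}, the jumps of any element of $T(F,N)$ lie in $\frac1{e_FN}\Z$. So we may count $\Omega(\cc,R)$ by starting from the closed ball of radius $R$ about $1$ and choosing a branch of the prescribed type at each positive radius $r\le R$ in $\frac1{e_FN}\Z$.

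At $r=r_i$ there are $g_i\,\nu(f_{i-1},f_i)$ choices, where $g_i$ is the prime-to-$p$ part of $e_i/e_{i-1}$. For $r_{i+1}<r<r_i$ there are $1+\nu(f_i,f_i)=q^{f_i}$ choices if $e_ir\in\Z$, and one choice otherwise. The product of these numbers is $e'q^Rm(\cc)$.
\end{proof}

\section{Restriction to the Norm-One Group}\label{sec:restriction}

The \emph{chain} of $\sigma\in\Irr(W)$ is the chain of any constituent of $\sigma|_P$. It is unchanged when $\sigma$ is twisted by a character of $W$. A \emph{wild self-twist} of $\alpha\in\Irr(P)$ is a character $\chi$ of $1+\pp$ with $\alpha\chi\cong\alpha$.

Let $\alpha$ have chain $\cc$ and stabilizer $W_F$, and put $e=e_k$ and $f=f_k$. Then $e=e_F\dim\alpha$ and $f=f_F$. Fix an extension $\tilde\alpha$ of $\alpha$ to $W_F$. By Clifford theory, the irreducible representations of $W$ above $\alpha$ are
\begin{equation}\label{eq:sigma}
\sigma=\Ind_{W_F}^W(\tilde\alpha\otimes\tau),\qquad\tau\in\Irr(W_F/P),
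\end{equation}
and $\sigma$ determines $\tau$. Up to unramified twists, $\tau$ is determined by its restriction to $I_F/P$, which is the sum of an arbitrary finite Frobenius orbit of characters. The constituents of $\sigma|_I$ are the conjugates of a representation $\rho=\Ind_{I_F}^I\hat\alpha$, where $\hat\alpha$ extends $\alpha$. Thus
\begin{equation}\label{eq:u}
\dim\rho=e,\qquad u(\sigma)=f\dim\tau,\qquad \dim\sigma=e\,u(\sigma).
\end{equation}

\begin{lem}\label{lem:invariants}
In this situation the following hold.
\begin{enumerate}
\item $\gen{\sigma,\sigma}=\varsigma(\cc)$.
\item $\ell(\sigma)=u(\sigma)\,\iota\,\lambda$, where $\iota=\gcd(e,q-1)$ and $\lambda$ is a power of $p$ dividing $e$. Moreover, $\lambda=1$ if and only if $\alpha$ has no non-trivial wild self-twist.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The number $\gen{\sigma,\sigma}$ is the average of $\gen{\alpha,\beta}$ over the $W$-conjugates $\beta$ of $\alpha$. Let $B(r)$ be the closed ball of radius $r$ about $\alpha$. The proportion of conjugates lying in $B(r)$ is $[F_{B(r)}:K]^{-1}$. By Proposition~\ref{prop:metric}(1),
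\[
\gen{\sigma,\sigma}=\int_0^\infty\Big(1-\frac1{[F_{B(r)}:K]\,N_{B(r)}}\Big)dr=\varsigma(\cc).
\]

(2) We have $\ell(\sigma)=u(\sigma)\ell(\rho)$, and $\ell(\rho)$ divides $\dim\rho=e$. The group $X(\rho)$ is the orthogonal product of its $p$-part, a group of characters of $1+\pp$, and its prime-to-$p$ part, a cyclic group of characters of $\F_q^\times$. If $\rho\chi\cong\rho$, then $\chi^e=1$, by taking determinants. Conversely, a character of $I/P$ with $\chi^e=1$ is trivial on $I_F$, and so fixes $\rho$. Thus the prime-to-$p$ part has order $\iota$, and being cyclic it lies in the radical. By \eqref{eq:length}, $\ell(\rho)=\iota\lambda$, where $\lambda$ is a power of $p$ which equals $1$ exactly when the $p$-part is trivial.

It remains to see that a character $\chi$ of $\oo^\times$ of $p$-power order fixes $\rho$ if and only if it fixes $\alpha$. If $\rho\chi\cong\rho$, then $\chi$ permutes the $e_F$ constituents of $\rho|_P$. As $p\nmid e_F$, it fixes one of them, and hence all its conjugates. If $\alpha\chi\cong\alpha$, then $\hat\alpha\chi\cong\hat\alpha\eta$ for a character $\eta$ of $I_F/P$. So $\hat\alpha$ is fixed by $\chi\eta^{-1}$, and hence by its $p$-part $\chi$. Therefore $\rho\chi\cong\rho$.
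\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Let $\Irr^{\cc}$ consist of the constituents of the restrictions $\pi_\sigma|_G$, where $\sigma$ has chain $\cc$ and $\dim\sigma\mid n$. By Section~\ref{sub:clifford} and \eqref{eq:u}, these sets partition $\Irr(G)$ as $\cc$ runs over $\mathcal C_n$. By Theorem~\ref{theo:llc} and Lemma~\ref{lem:invariants}, the twist class $[\sigma]$ contributes $\ell(\sigma)^2/|X(\sigma)|$ characters, each of degree $\dim\pi_\sigma/\ell(\sigma)=d(\cc)/\lambda$. This proves (1), and gives
\begin{equation}\label{eq:mass}
\sum_{\varphi\in\Irr^{\cc}}\lambda(\varphi)^{-2}=\iota^2\sum_{[\sigma]}\frac{u(\sigma)^2}{|X(\sigma)|}.
\end{equation}

Fix an integer $R\ge r_1$. Let $\Xi$ be the set of $\sigma$ with chain $\cc$, dimension dividing $n$ and slope at most $R$, taken up to unramified twists. We compute $\sum_{\sigma\in\Xi}u(\sigma)$ in two ways.

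If $\alpha$ has chain $\cc$, then the closed ball of radius $R$ about it has type $(1,1)$. By Lemma~\ref{lem:descent} it contains the restriction of a character of $W$. So each class $[\sigma]$ in \eqref{eq:mass} meets $\Xi$. The intersection is one orbit under the group of characters of $\oo^\times/(1+\pp^{R+1})$, with stabilizer of order $|X(\sigma)|/u(\sigma)$. Hence
\[
\sum_{\sigma\in\Xi}u(\sigma)=(q-1)q^R\sum_{[\sigma]}\frac{u(\sigma)^2}{|X(\sigma)|}.
\]

On the other hand, in \eqref{eq:sigma} we have $\dim\sigma\mid n$ if and only if $\dim\tau$ divides $n/(ef)$. There are $q^{n/e}-1$ characters of $I_F/P$ whose Frobenius orbit has size dividing $n/(ef)$. By \eqref{eq:u}, each $W$-orbit in $\Omega(\cc,R)$ therefore contributes $f(q^{n/e}-1)$ to the sum. Each orbit has $e_Ff$ elements, so by Proposition~\ref{prop:count} the sum is $q^Rm(\cc)(q^{n/e}-1)$. Substituting in \eqref{eq:mass} proves (2), and with it the finiteness of $\Irr^{\cc}$.
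\end{proof}

The same double count can be restricted to those $\alpha$ that have a non-trivial wild self-twist, since this property is preserved by conjugation and by twisting. It gives the following.

\begin{corol}\label{cor:split}
Let $\cc\in\mathcal C_n$, and suppose that $p$ divides $e(\cc)$ exactly once. Let $\kappa$ be the proportion of elements of $\Omega(\cc,R)$ having a non-trivial wild self-twist. Then $\Irr^{\cc}$ consists of $(1-\kappa)a(\cc)$ characters of degree $d(\cc)$ and $p^2\kappa\,a(\cc)$ characters of degree $d(\cc)/p$.
\end{corol}

\section{Wild Self-Twists}\label{sec:wild}

In this section $\cc$ is a chain such that $p$ divides $e(\cc)$ exactly once. We keep the notation $h$, $w$ and $\Pi$ of the introduction, and note that $w\notin\Zp$. Fix an integer $R\ge r_1$ and put $\Omega=\Omega(\cc,R)$. The elements of $\Omega$ have dimension $p$.

Let $V$ be the group of characters of $1+\pp$ of order dividing $p$. The \emph{level} of a subgroup of order $p$ is the common slope of its non-trivial elements. A subgroup of order $p^2$ has one subgroup of order $p$ and some level $t$, and $p$ others of a common level $t'\ge t$. We say that it has level $(t,t')$. Counting bases shows that $V$ has $b_t$ subgroups of level $t$ and $b_{t,t'}$ subgroups of level $(t,t')$.

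\begin{propo}\label{prop:fixed}
Let $X$ be a subgroup of $V$, and let $\kappa_X$ be the proportion of elements of $\Omega$ fixed by $X$.
\begin{enumerate}
\item If $X$ has order $p$ and level $t$, then $\kappa_X=\Pi(S_t)$ if $t<w$, and $\kappa_X=0$ otherwise.
\item If $X$ has order $p^2$ and level $(t,t')$, then $\kappa_X=\frac{p-1}{q^{f_h}-1}\,\Pi(S_{t,t'})$ if $w=t'+t/p$ and $f_h=f_{h-1}$, and $\kappa_X=0$ otherwise.
\end{enumerate}
\end{propo}

\begin{corol}\label{cor:kappa}
The proportion of elements of $\Omega$ having a non-trivial wild self-twist is $\kappa(\cc)$.
\end{corol}

\begin{proof}
The wild self-twists of $\alpha\in\Omega$ lie in $V$, by taking determinants. They occur in $\check\alpha\otimes\alpha$, so they form a group of order $1$, $p$ or $p^2$. In the last case this group has $p+1$ subgroups of order $p$. The proportion is therefore $\sum_{|X|=p}\kappa_X-p\sum_{|X|=p^2}\kappa_X$, which is \eqref{eq:kappa}.
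\end{proof}

\subsection{Full Subtrees}
For $\alpha\in\Irr(P)$ of dimension $p$, let $w(\alpha)$ be its distance from the set of linear characters. Then $N_\alpha(r)=p$ for $r<w(\alpha)$, and $N_\alpha(r)=1$ otherwise. In particular, $w(\alpha)=w$ for $\alpha\in\Omega$. By Proposition~\ref{prop:metric}(1),
\begin{equation}\label{eq:dimp}
\gen{\alpha,\alpha}=\frac{p-1}p\,w(\alpha),\qquad
\gen{\alpha,\beta}-\gen{\alpha,\alpha}=\frac{\A(\alpha,\beta)}p\quad\text{if }\A(\alpha,\beta)\le w(\alpha).
\end{equation}
Slopes of linear characters of a wild inertia group lie in $\Zp$, by Lemma~\ref{lem:integral}.

Fix a tame Galois extension $F/K$ containing all tame extensions of degree at most $n_k$. We are free to enlarge it. Put $T=T(F,p)$. Then $\Omega\subseteq T$, and $pe_Fr_i\in\Z$ for all $i$. Let $B_0$ be the closed ball of radius $w$ about $1$. By Proposition~\ref{prop:metric}(2), every closed ball of radius $w$ that meets $\Omega$ is a twist of $B_0$ by a $W_F$-fixed linear character.

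\begin{lem}\label{lem:full}
Let $O$ be a $W$-stable set of $p$-dimensional elements $\alpha\in\Irr(P)$ with $w(\alpha)=w$. Let $S\subseteq(0,w)$ contain no distance between elements of $O$, and let $L$ be the number of points of $\frac1{pe_F}\Z$ in $(0,w)\smallsetminus S$. Then every open ball $C$ of radius $w$ satisfies $|O\cap T\cap C|\le q_F^L$. If equality holds, then $|O\cap\Omega\cap C|=\Pi(S)\,|\Omega\cap C|$.
\end{lem}

\begin{proof}
Consider a closed ball $B\subseteq C$ of radius $r\in(0,w)\cap\frac1{pe_F}\Z$ that meets $O\cap T$. If $r\in S$, exactly one branch meets $O\cap T$. If $r\notin S$, at most $q_F$ do. The inequality follows from this and Proposition~\ref{prop:regular}.

Suppose that equality holds. Then, for $r\notin S$, every branch of $B$ that meets $T$ also meets $O\cap T$. For $r\in S$, the unique branch meeting $O\cap T$ has the same stabilizer as $B$, because $O\cap T$ is $W$-stable. Both balls have least dimension $p$, so they have the same type. Now count $\Omega\cap C$ and $O\cap\Omega\cap C$ by successive choices of branches, as in the proof of Proposition~\ref{prop:count}. At $r\notin S$ the numbers of choices agree. At $r\in S$ the second count has no choice if $r$ is one of the $r_i$, and one choice otherwise. The ratio of the two products is $\Pi(S)$.
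\end{proof}

\subsection{Groups of Order $p$}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}(1)]
Extend a generator of $X$ to a character $\chi$ of $W$ of order $p$, and let $E/K$ be the cyclic extension that it cuts out. Its wild inertia group $P_E$ has index $p$ in $P$. For a linear character $\theta$ of $P_E$, write $|\theta|$ for its slope relative to $E$. The formula for the conductor of an induced representation \cite[Chapter~VI, \S2]{Serre} gives
\begin{equation}\label{eq:induced}
\sw(\Ind_{P_E}^P\theta)=|\theta|+(p-1)t.
\end{equation}
Let $O$ be the set of $X$-fixed $\alpha$ of dimension $p$ with $w(\alpha)=w$. It is stable under $W$ and under twisting, and each of its elements is induced from $P_E$.

Let $\alpha=\Ind\,\theta$ and $\alpha'=\Ind\,\theta'$ lie in $O$. The number $\xi=|{}^g\theta/\theta|>0$ is the same for all $g\ne1$ in $P/P_E$. Put $\delta=\min_g|\theta'/{}^g\theta|$. Mackey's formula, \eqref{eq:induced} and the ultrametric inequality give
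\[
p^2\gen{\alpha,\alpha'}=p(p-1)t+\delta+(p-1)\max(\delta,\xi).
\]
Taking $\alpha'=\alpha$ and using \eqref{eq:dimp}, we get $w=t+\xi/p$. So $O$ is empty unless $t<w$, which we now assume. If $r=\A(\alpha,\alpha')<w$, then \eqref{eq:dimp} gives
\[
r=\delta/p\le w-t\quad\text{if }\delta\le\xi,\qquad r=w-t+\delta-\xi\in w+\Zp\quad\text{if }\delta>\xi.
\]
Thus $r\notin S_t$, and Lemma~\ref{lem:full} applies with $S=S_t$. Here
\[
L=pe_F(w-t)+(e_Ft-1)=e_Fz-1,\qquad\text{where } z=pw-(p-1)t.
\]

Next we produce elements of $O\cap T\cap B_0$. Let $|\theta|=z$ and $\alpha=\Ind\,\theta$, so that $\sw(\alpha)=pw$. If $\alpha$ were reducible, it would be a sum of linear characters $\beta\chi^i$ of average slope $w>t$. They would then all have slope $w\notin\Zp$, which is impossible. So $\alpha$ is irreducible of slope $w$. For the same reason no linear character lies at distance less than $w$ from $\alpha$. Hence $\alpha\in O\cap B_0$.

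Let $\omega$ run over the $p$ unramified characters of $W_F$ with $\omega^p=1$, and let $E_\omega/F$ be the extension cut out by $\chi\omega$. It is totally ramified, its wild inertia group is $P_E$, and slopes relative to it are $e_F$ times slopes relative to $E$. By Lemma~\ref{lem:koch} over $E_\omega$, its Weil group fixes $(q_F-1)q_F^L$ characters $\theta$ with $|\theta|=z$. For these, $\Ind\,\theta$ is fixed by $PW_{E_\omega}=W_F$. No $\theta$ arises from two different $\omega$, since it would then be fixed by $P$. Each $\alpha$ is induced from $p$ characters. Therefore $|O\cap T\cap B_0|\ge(q_F-1)q_F^L$.

Exactly $q_F$ branches of $B_0$ meet $T$, and the one containing $1$ misses $O$. So equality holds in Lemma~\ref{lem:full} for each of the other $q_F-1$. By twisting, it holds for every open ball of radius $w$ that meets $\Omega$. Hence $\kappa_X=\Pi(S_t)$.
\end{proof}

\subsection{Groups of Order $p^2$}

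\begin{proof}[Proof of Proposition~\ref{prop:fixed}(2)]
An $\alpha\in\Irr(P)$ of dimension $p$ is fixed by $X$ if and only if $\check\alpha\otimes\alpha=\bigoplus_{\chi\in X}\chi$. Equivalently, the associated projective representation factors through $P/\ker X\cong(\Z/p)^2$. This group has $p-1$ irreducible projective representations of dimension $p$, one for each non-trivial alternating pairing. Each of them lifts to $P$, since $P$ has cohomological dimension one \cite[Chapter~II, \S3.3]{SerreGC}. So the $X$-fixed $\alpha$ of dimension $p$ form $p-1$ orbits under twisting by linear characters of $P$. Each orbit is $W$-stable, because $W$ acts trivially on $P/\ker X$. Let $O$ be one of them.

Let $\alpha\in O$, let $\eta$ be a linear character of $P$, and let $\delta$ be the least slope in the coset $\eta X$. Then
\[
p^2\gen{\alpha,\alpha\eta}=\delta+(p-1)\max(\delta,t)+(p^2-p)\max(\delta,t').
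\]
Taking $\eta=1$ gives $w(\alpha)=t'+t/p$. So $O$ misses $\Omega$ unless $w=t'+t/p$, which we now assume. In particular $p\nmid t$ and $e_h=pe_{h-1}$. If $r=\A(\alpha,\alpha\eta)\le w$, then \eqref{eq:dimp} gives
\[
r=\begin{cases}
\delta/p&\text{if }\delta\le t,\\
w-t-t'+\delta&\text{if }t\le\delta\le t',\\
w-t+p(\delta-t')&\text{if }\delta\ge t'.
\end{cases}
\]
Since $\delta\in\Zp$, it follows that $r\notin S_{t,t'}$ and $r\ne w$. Hence $O$ meets at most one branch of any closed ball of radius $w$, and Lemma~\ref{lem:full} applies with $S=S_{t,t'}$. Here
\[
L=e_Ft+e_F(t'-t)+\lfloor e_Ft/p\rfloor=\lfloor e_Fw\rfloor.
\]

Choose $\alpha_0\in O\cap B_0$, and take $F$ so large that $\alpha_0\in T$. Let $F'/F$ be unramified of degree $p$, with Galois group generated by $\phi$. Let $H$ be the character group of $(1+\pp_{F'})/(1+\pp_{F'}^{L+1})$. We view it as the group of $W_{F'}$-fixed characters of $P$ of slope at most $w$, so that $X\subseteq H$. The Galois module $H$ is filtered by duals of the residue field of $F'$, so it is cohomologically trivial and has $q_F^L$ fixed points. The norm kills $X$, and hence $X\subseteq(\phi-1)H$. So $|X|\,q_F^L$ characters $\eta\in H$ satisfy ${}^\phi\eta/\eta\in X$. The corresponding twists $\alpha_0\eta$ are $q_F^L$ distinct elements of $O\cap T\cap B_0$.

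By twisting, every closed ball $B$ of radius $w$ that meets $\Omega$ has exactly one branch $C$ meeting $O$, and equality holds for $C$ in Lemma~\ref{lem:full}. Being unique, $C$ has the same stabilizer as $B$, so its type is $(e_h,f_{h-1})$. If $f_h\ne f_{h-1}$, it misses $\Omega$. Otherwise it is one of the $q^{f_h}-1$ branches of type $(e_h,f_h)$, which contain equally many elements of $\Omega$. Summing over the $p-1$ orbits $O$ gives the result.
\end{proof}

\section{The Representation Zeta Function}\label{sec:zeta}

Let $\cc\in\mathcal C_n$. Adding $1$ to each of $r_1,\dots,r_i$ gives another chain in $\mathcal C_n$ with the same $e_j$ and $f_j$. This multiplies $d(\cc)$ by $y_i=q^{n^2(1-1/n_i)/2}$, and multiplies $a(\cc)$ by $q^{n_i-1}=y_i^{s_i}$, where $s_i=2n_i/n^2$. Every chain arises from a unique reduced chain by performing the $i$-th operation $j_i$ times, for unique integers $j_1,\dots,j_k\ge0$. Summing geometric series, we find
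\begin{equation}\label{eq:Z}
\sum_{\cc\in\mathcal C_n}a(\cc)\,d(\cc)^{-s}=Z_{n,q}(s)\qquad(\operatorname{Re}s>2/n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
If $p\nmid n$, then $p\nmid e(\cc)$ for all $\cc\in\mathcal C_n$. Apply Theorem~\ref{thm:degrees} and \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
By Corollaries~\ref{cor:split} and~\ref{cor:kappa}, a chain such that $p$ divides $e(\cc)$ exactly once contributes
\begin{equation}\label{eq:contribution}
\big(1+(p^{2+s}-1)\kappa(\cc)\big)\,a(\cc)\,d(\cc)^{-s}
\end{equation}
to the zeta function. Together with Theorem~\ref{thm:degrees} and \eqref{eq:Z}, this proves the formula.

For rationality, fix the sequence $(e_i,f_i)$, for which there are finitely many choices, and substitute \eqref{eq:kappa}. Each of the two terms of \eqref{eq:kappa} is at most $p+1$, by the proof of Corollary~\ref{cor:kappa}. So we obtain two sums that converge for $\operatorname{Re}s>2/n$, indexed by integer vectors $(nr_1,\dots,nr_k,t)$ and $(nr_1,\dots,nr_k,t,t')$. The exponents in $m(\cc)$, $v_t$ and $\Pi$ count integers in residue classes modulo $pn$ in intervals whose endpoints are piecewise affine in these vectors. Hence the index sets split into finitely many pieces, each defined by linear inequalities and congruences, on which the summand is a constant multiple of $c^{-s}p^{A-Bs}$. Here $c$ is the prime-to-$p$ part of $d(\cc)$, and $A,B$ are affine functions. Such sums are $c^{-s}$ times rational functions of $p^{-s}$ \cite[\S7]{Denef}.
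\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
The chains in $\mathcal C_p$ with $p\mid e(\cc)$ have $k=1$, $f_1=1$ and $w=r_1=j/p$, with $p\nmid j$. For them
\[
a(\cc)=(q-1)q^{j-\lceil j/p\rceil},\qquad d(\cc)=\frac{q^p-1}{q-1}\,q^{(p-1)(j-1)/2},
\]
and $\Pi(S_t)=q^{-(p-1)t}$, while $\Pi(S_{t,t'})=q^{\lceil j/p\rceil-j}$. We show that $\kappa(\cc)=\kappa_j$.

The second sum in \eqref{eq:kappa} runs over $j/(p+1)\le t'<w$, with $t=j-pt'$ prime to $p$. Terms with $b_{t'}=0$ vanish. If $b_{t'}\ne0$, then $v_{t-1}=q^{t-\lceil t/p\rceil}$ and $v_t=qv_{t-1}$. Therefore
\[
\frac{p(p-1)}{q-1}\,b_{t,t'}\,\Pi(S_{t,t'})=b_{t'}\,q^{-(p-1)t'}\cdot
\begin{cases}1&\text{if }t<t',\\[2pt] \frac{q-p}{(p+1)(q-1)}&\text{if }t=t'.\end{cases}
\]
Subtracting this from the term with index $t'$ in the first sum leaves $\kappa_j$.

Now let $p=2$ and $j=2i+1$. Then $a(\cc)d(\cc)^{-s}=(q-1)(q+1)^{-s}x^i$. The non-zero values of $b_tq^{-t}$ are $(q-1)q^{-l-1}$ for $t=2l+1<2\eabs$, and $q^{-\eabs}$ for $t=2\eabs$. Hence
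\[
\sum_{i\ge0}\kappa_{2i+1}x^i=\frac{y^{\eabs}}{1-x}+\sum_{0\le l<\eabs}\frac{xy^l}q\Big(\frac{2q-1}3+\frac{(q-1)x}{1-x}\Big)=\frac{\mathcal E}{1-x}.
\]
Finally, $(1-x)Z_{2,q}(s)=(q+1)(1-q^{-s})+(q-1)(q+1)^{-s}$ for even $q$.
\end{proof}

\begin{rem}
For $K=\Q_2$ and $n=2$, the number $(1-\kappa_j)a(\cc)$ equals $1,1,2$ for $j=1,3,5$, and vanishes for odd $j\ge7$. This agrees with the four twist classes of primitive two-dimensional representations of the Weil group of $\Q_2$ found by Weil \cite{Weil}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $A(M)$ be the sum of $a(\cc)$ over the $\cc\in\mathcal C_n$ with $d(\cc)\le M$. By Theorem~\ref{thm:degrees}, the number of characters of degree at most $M$ lies between $A(M)$ and $n^2A(nM)$.

Consider the chains arising from a fixed reduced chain with $k\ge1$, and sum first over $j_k$. Their contribution to $A(M)$ is at most a constant times
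\[
M^{s_k}\sum_{j_1,\dots,j_{k-1}\ge0}\ \prod_{i<k}y_i^{(s_i-s_k)j_i}.
\]
As $s_1<\dots<s_k\le2/n$, this is $O(M^{2/n})$. For the lower bound, the empty chain and the chains with $k=1$, $r_1\in\Z$ and $f_1=n$ already contribute at least a positive multiple of $M^{2/n}$. All constants depend only on $n$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We compare the characters whose degree has prime-to-$p$ part $Q=(q^n-1)/(q^{n/p}-1)$. On $\Irr^{\cc}$ the prime-to-$p$ part of the degree is $(q^n-1)/(\iota(q^{n/e}-1))$, where $e=e(\cc)$. If $e$ is a proper multiple of $p$, this differs from $Q$, since $q^{n/p}-1\ge(q+1)(q^{n/e}-1)$ and $\iota<q$. Chains with $p\nmid e$ contribute equally for the two fields. Write $\kappa^{(i)}$ for the function \eqref{eq:kappa} of $K_i$. Formula \eqref{eq:contribution} holds for every $n$, so it suffices to show that the Dirichlet series
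\begin{equation}\label{eq:difference}
\sum_{\cc\in\mathcal C_n,\ e(\cc)=p}\big(\kappa^{(0)}(\cc)-\kappa^{(1)}(\cc)\big)\,a(\cc)\,d(\cc)^{-s}
\end{equation}
is not zero.

The numbers $v_t$ of the two fields agree for $t<p$. Moreover $b_p>0$ for $K_0$, while $b_p=0$ for $K_1$. Let $\cc_0$ be the chain with $k=1$, $f_1=1$ and $r_1=p+1+1/p$. By the proof of Corollary~\ref{cor:prime}, $\kappa(\cc_0)=\sum_{t\le p}b_tq^{-(p-1)t}$. Hence $\kappa^{(0)}(\cc_0)>\kappa^{(1)}(\cc_0)$.

Let $\cc\ne\cc_0$ have $e(\cc)=p$ and $d(\cc)=d(\cc_0)$, so that $\varsigma(\cc)=\varsigma(\cc_0)$. We have $\varsigma(\cc)\ge(1-1/p)w$, with equality only if $k=1$ and $f_1=1$. Hence $w<p+1+1/p$, and since $w\in\frac1p\Z\smallsetminus\Z$ this forces $w<p+1$. So only levels less than $p$ contribute to $\kappa^{(1)}(\cc)$. By Proposition~\ref{prop:fixed} and the proof of Corollary~\ref{cor:kappa}, $\kappa^{(1)}(\cc)$ is also the proportion, over $K_0$, of elements of $\Omega$ having a non-trivial wild self-twist of slope less than $p$. Thus $\kappa^{(1)}(\cc)\le\kappa^{(0)}(\cc)$. The coefficient of $d(\cc_0)^{-s}$ in \eqref{eq:difference} is therefore positive.
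\end{proof}

\begin{thebibliography}{99}

\bibitem{ABPSdepth} A.-M. Aubert, P. Baum, R. Plymen and M. Solleveld, \emph{Depth and the local Langlands correspondence}, Arbeitstagung Bonn 2013, Progr. Math. 319, Birkh\"auser, 2016, 17--41; arXiv:1311.1606.

\bibitem{ABPS} A.-M. Aubert, P. Baum, R. Plymen and M. Solleveld, \emph{The local Langlands correspondence for inner forms of $\SL_n$}, Res. Math. Sci. 3 (2016), no.~32; arXiv:1305.2638.

\bibitem{AP} A.-M. Aubert and R. Plymen, \emph{Plancherel measure for $\mathrm{GL}(n,F)$ and $\mathrm{GL}(m,D)$: explicit formulas and Bernstein decomposition}, J. Number Theory 112 (2005), 26--66.

\bibitem{AKOV} N. Avni, B. Klopsch, U. Onn and C. Voll, \emph{Representation zeta functions of some compact $p$-adic analytic groups}, Contemp. Math. 566, Amer. Math. Soc., 2012, 295--330.

\bibitem{BHcount} C. J. Bushnell and G. Henniart, \emph{Counting the discrete series for $\mathrm{GL}(n)$}, Bull. London Math. Soc. 39 (2007), 133--137.

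\bibitem{BH} C. J. Bushnell and G. Henniart, \emph{Higher ramification and the local Langlands correspondence}, Ann. of Math. 185 (2017), 919--955; arXiv:1510.01528.

\bibitem{BHK} C. J. Bushnell, G. Henniart and P. C. Kutzko, \emph{Local Rankin--Selberg convolutions for $\mathrm{GL}_n$: explicit conductor formula}, J. Amer. Math. Soc. 11 (1998), 703--730.

\bibitem{CMS} L. Corwin, A. Moy and P. J. Sally, Jr., \emph{Degrees and formal degrees for division algebras and $\mathrm{GL}_n$ over a $p$-adic field}, Pacific J. Math. 141 (1990), 21--45.

\bibitem{Denef} J. Denef, \emph{The rationality of the Poincar\'e series associated to the $p$-adic points on a variety}, Invent. Math. 77 (1984), 1--23.

\bibitem{FV} I. B. Fesenko and S. V. Vostokov, \emph{Local Fields and Their Extensions}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{Heiermann} V. Heiermann, \emph{Sur l'espace des repr\'esentations irr\'eductibles du groupe de Galois d'un corps local}, C. R. Acad. Sci. Paris S\'er. I 323 (1996), 571--576.

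\bibitem{HV} G. Henniart and M.-F. Vign\'eras, \emph{Repr\'esentations des quaternions de norme $1$}, arXiv:2502.14346.

\bibitem{HII} K. Hiraga, A. Ichino and T. Ikeda, \emph{Formal degrees and adjoint $\gamma$-factors}, J. Amer. Math. Soc. 21 (2008), 283--304.

\bibitem{HS} K. Hiraga and H. Saito, \emph{On $L$-packets for inner forms of $\SL_n$}, Mem. Amer. Math. Soc. 215 (2012), no.~1013.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{Jaikin} A. Jaikin-Zapirain, \emph{Zeta function of representations of compact $p$-adic analytic groups}, J. Amer. Math. Soc. 19 (2006), 91--118.

\bibitem{Koch} H. Koch, \emph{Eisensteinsche Polynomfolgen und Arithmetik in Divisionsalgebren \"uber lokalen K\"orpern}, Math. Nachr. 104 (1981).

\bibitem{LL} M. Larsen and A. Lubotzky, \emph{Representation growth of linear groups}, J. Eur. Math. Soc. 10 (2008), 351--390.

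\bibitem{Serre} J.-P. Serre, \emph{Local Fields}, Springer, 1979.

\bibitem{SerreGC} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem{Shechter} S. Shechter, \emph{Characters of the norm-one units of local division algebras of prime degree}, J. Algebra 474 (2017), 134--165; arXiv:1512.02448.

\bibitem{SZ} A. J. Silberger and E.-W. Zink, \emph{The formal degree of discrete series representations of central simple algebras over $p$-adic fields}, preprint, Max-Planck-Institut f\"ur Mathematik, 1996.

\bibitem{Weil} A. Weil, \emph{Exercices dyadiques}, Invent. Math. 27 (1974), 1--22.

\bibitem{Zink} E.-W. Zink, \emph{Representation theory of local division algebras}, J. Reine Angew. Math. 428 (1992), 1--44.

\end{thebibliography}
\end{document}
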